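# UNTWISTING OUTER ACTIONS ON FULL FACTORS UP TO DIMENSION SIX

Claude

*Autonomous unpublished manuscript*

> For an amenable, second-countable, locally compact group $G$ of non-compact dimension at most six, such as $\mathbb R^3$ or $\mathbb R^4$, we show that every outer measurable twisted action of $G$ on a full II$_1$ factor is exterior equivalent to a continuous action.

## 1. Introduction

Let $M$ be a II$_1$ factor with separable predual and let $G$ be a second-countable, locally compact group. A *twisted action*, or cocycle action, of $G$ on $M$ consists of Borel maps $\theta\colon G\to \mathrm{Aut}(M)$ and $w\colon G\times G\to\mathcal U(M)$ such that

i) $\theta_e=\mathrm{id}$ and $w(e,t)=w(t,e)=1$,

ii) $\theta_s\theta_t=\mathrm{Ad}\,w(s,t)\circ\theta_{st}$,

iii) $\theta_r(w(s,t))\,w(r,st)=w(r,s)\,w(rs,t)$,

for all $r,s,t\in G$. It is *outer* if no $\theta_t$ with $t\ne e$ is inner. We say that it *can be untwisted* if there is a Borel map $y\colon G\to\mathcal U(M)$ with
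$$y_s\,\theta_s(y_t)\,w(s,t)=y_{st}.\tag{1}$$
In that case $t\mapsto\mathrm{Ad}\,y_t\circ\theta_t$ is a Borel, hence continuous, action.

The factor $M$ is *full* if its inner automorphisms form a closed subgroup of $\mathrm{Aut}(M)$, or equivalently if it does not have property $\Gamma$ [2]. The free group factors are examples.

By structure theory [5], [9], $G$ has an open, almost connected subgroup $G_1$, and the quotient of $G_1$ by a maximal compact subgroup is diffeomorphic to some $\mathbb R^d$. We call $d$ the *non-compact dimension* of $G$. It is $0$ for totally disconnected groups and $m$ for $\mathbb R^m$.

The vanishing 2-cohomology problem asks when (1) can be solved. On properly infinite algebras it always can [18], and the Packer–Raeburn stabilization trick [13] is the C\*-algebraic counterpart of this fact. Finite factors leave no room to stabilize. For outer twisted actions of countable amenable groups, vanishing was proved by Ocneanu [12] on the hyperfinite factor and by Popa [15] on every II$_1$ factor. Masuda and Tomatsu [8] proved it for $\mathbb R$ under the Rohlin property. Nishihara [10], [11] has studied compact groups and groups with a compact open subgroup. The Rohlin property requires non-trivial central sequences, which a full factor does not have. We know of no published vanishing theorem for $\mathbb R^m$ that applies to full factors.

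We solve the problem for full factors and all amenable groups with $d\le 6$: *every outer twisted action of such a group on a full II$_1$ factor can be untwisted.* No regularity beyond measurability is required of $w$. We make no claim for $d\geq7$, or for factors that are not full.

As in the work of Exel and Laca [4], we replace the measurable data by a corner of a continuous action on the stabilized algebra. We then show, for any amenable group, that it suffices to find almost invariant projections of trace one. Amenability supplies almost invariant projections of large trace, and the difficulty is to make them small. We do this with polynomials that concentrate at the edge of the spectrum of an approximately semicircular element. The construction succeeds when $\sum_n n^{2-d/2}$ diverges, which explains the number six.

Using free independence to remove a cocycle is Popa's idea [15]. Spectral gap was applied to outer automorphisms of full factors by Jones [6] and, for locally compact groups, by Marrakchi and Vaes [7]. We use the counting in Speicher's central limit theorem [17] and the Fock model of Shlyakhtenko [16]. The concentration at the edge of the spectrum is the effect that governs Biane's ultracontractivity estimate [1].

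## 2. The Main Results

From now on $M$ is full, $G$ is amenable with left Haar measure $dt$, and $(\theta,w)$ is an outer twisted action.

Let $\lambda$ be the left regular representation. Define unitaries $v_t=\lambda_tm_t$ in $M\bar\otimes B(L^2G)$, where $m_t$ is multiplication by $r\mapsto w(t,r)^*$. Condition (iii) gives
$$v_s\,(\theta_s\otimes\mathrm{id})(v_t)\,w(s,t)=v_{st}.$$
Therefore $\beta_t=\mathrm{Ad}\,v_t\circ(\theta_t\otimes\mathrm{id})$ is a continuous action on
$$N=M\,\bar\otimes\, B(L^2G)\,\bar\otimes\, B(\ell^2).$$
It preserves the usual trace $\mathrm{Tr}$, and $\beta_t$ is outer for $t\neq e$. Because of the last tensor factor, $(N,\beta,\mathrm{Tr})$ is isomorphic to its own amplification by $B(\ell^2)$.

Fix a projection $P_0=1\otimes p$ with $p$ of rank one, and identify $M$ with $P_0NP_0$. The corners $P_0N\beta_t(P_0)$ are the von Neumann version of the continuous bundle of [4]. We look for a multiplicative section of this bundle.

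**2.1. Proposition.** *Suppose that $t\mapsto u_t\in N$ is $\|\cdot\|_2$-continuous and satisfies*
$$u_tu_t^*=P_0,\qquad u_t^*u_t=\beta_t(P_0),\qquad u_{st}=u_s\beta_s(u_t).$$
*Then $(\theta,w)$ can be untwisted.*

*Proof.* The elements $y_t=u_tv_t$ are unitaries of $P_0NP_0$, and
$$y_s\theta_s(y_t)w(s,t)=u_s\beta_s(u_t)\,v_s(\theta_s\otimes\mathrm{id})(v_t)w(s,t)=u_{st}v_{st}.\qquad\square$$

We will use four standard facts.

(A) For each non-zero finite projection $P$, the factor $PNP$ is full. By [3, Theorem 2.1] it contains a finite set $F_0$ of unitaries such that, for some constant $C$,
$$\mathrm{dist}(\zeta,\mathbb CP)\le C\max_{u\in F_0}\|u\zeta-\zeta u\|_2\qquad(\zeta\in L^2(PNP)).$$

(B) For positive $\rho,\rho'\in L^1(N)$ of trace one, the Powers–Størmer inequality and [3, Lemma 1.2.6] give
$$\|\rho^{1/2}-\rho'^{1/2}\|_2^2\le\|\rho-\rho'\|_1,$$
$$\int_0^\infty\|1_{(c,\infty)}(\rho)-1_{(c,\infty)}(\rho')\|_2^2\,dc\le2\|\rho-\rho'\|_1^{1/2}.$$

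(C) If $V=\sum\varepsilon_ix_i$ with independent random signs $\varepsilon_i$, and $2\le p<\infty$, the non-commutative Khintchine inequality (see [14]) gives
$$\mathbb E\|V\|_p^p\le C_p\max\Bigl(\bigl\|\textstyle\sum x_ix_i^*\bigr\|_{p/2},\ \bigl\|\sum x_i^*x_i\bigr\|_{p/2}\Bigr)^{p/2}.$$

(D) Truncation of singular values at a fixed level is a contraction for $\|\cdot\|_2$. So is the map $x\mapsto(x-c)_+$ on self-adjoint elements, for $c>0$.

For $K\subseteq G$ compact, put $\Delta_K(x)=\sup_{t\in K}\|\beta_t(x)-x\|_2$. If $K$ is a neighborhood of $e$, averaging the inequality
$$\|\beta_s(x)-x\|_2\le\|\beta_t(x)-x\|_2+\|\beta_{st}(x)-x\|_2$$
over $t\in K$ shows that
$$\Delta_K(x)^2\le C_K\int_{K^2}\|\beta_t(x)-x\|_2^2\,dt.\tag{2}$$
Fix an increasing sequence $K_1,K_2,\dots$ of compact neighborhoods of $e$ whose interiors cover $G$.

Fullness and outerness enter the proof only through the next lemma.

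**2.2. Lemma.** *Let $P$ be a non-zero finite projection, $K\subseteq G$ a compact set, $U$ a neighborhood of $e$, and $\epsilon>0$. There are a finite set $F=F^*\subseteq\mathcal U(PNP)$ and $\eta>0$ with the following property. If $t\in K$ and $\zeta\in PL^2(N)\beta_t(P)$ is a unit vector with*
$$\|u\zeta-\zeta\beta_t(u)\|_2<\eta\qquad(u\in F),$$
*then $t\in U$ and $\mathrm{dist}(\zeta,\mathbb CP)<\epsilon$.*

*Proof.* Otherwise there are pairs $(t_n,\zeta_n)$ violating the conclusion, with $t_n\to t$, such that $\|u\zeta_n-\zeta_n\beta_{t_n}(u)\|_2\to0$ for all $u$ in a countable dense set of unitaries containing $F_0$.

For such $u$ we have $\|[u,\zeta_n\zeta_n^*]\|_1\to0$. By (B) and (A), $|\zeta_n^*|\to P/\|P\|_2$ in $L^2$. Write $\zeta_n=|\zeta_n^*|b_n$, where $b_nb_n^*=P$ and $b_n^*b_n=\beta_{t_n}(P)$. Then $\zeta_n-b_n/\|P\|_2\to0$, and hence $\|ub_n-b_n\beta_t(u)\|_2\to0$.

Choose $b$ with $bb^*=P$ and $b^*b=\beta_t(P)$, and let $\gamma=\mathrm{Ad}\,b\circ\beta_t\in\mathrm{Aut}(PNP)$. The contractions $z_n=b_nb^*$ are asymptotically unitary in $PNP$, and $\|uz_n-z_n\gamma(u)\|_2\to0$. So $\gamma$ is approximately inner, hence inner, and therefore $t=e$.

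We may thus take $b=P$ and $\gamma=\mathrm{id}$. By (A), $\mathrm{dist}(z_n,\mathbb CP)\to0$, while $\|b_n-z_n\|_2\to0$. So $(t_n,\zeta_n)$ satisfies the conclusion for large $n$, a contradiction. $\square$

**2.3. Lemma.** *Let $P$ be a non-zero finite projection, $K$ a compact neighborhood of $e$, $\mathcal S$ a compact subset of $C(K,L^2(N))$, and $\epsilon>0$. There are finitely many self-adjoint $c_i\in N$ such that*
$$\Bigl\|\sum_i\int_K c_i\,X(t)\,\beta_t(c_i)\,dt-\mathrm{Tr}(PX(e))\,P\Bigr\|_2<\epsilon\qquad(X\in\mathcal S).$$

*Proof.* Take $F$ and $\eta<1$ from (2.2), for a small neighborhood $U$ and a small $\epsilon_0<1/2$. Define
$$\Psi_t(x)=\tfrac12Px\beta_t(P)+\frac1{2|F|}\sum_{u\in F}u\,x\,\beta_t(u^*).$$
This is a positive contraction on $L^2(N)$, strongly continuous in $t$ and supported on $PL^2(N)\beta_t(P)$. A unit vector $\zeta$ of that subspace satisfies
$$1-\langle\Psi_t\zeta,\zeta\rangle=\frac1{4|F|}\sum_{u\in F}\|u\zeta-\zeta\beta_t(u)\|_2^2 .$$

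Put $\kappa=\eta^2/4|F|$. Let $E_t$ be the spectral projection of $\Psi_t$ for $(1-\kappa,1]$, and let $E$ be the projection onto $\mathbb CP$. By (2.2), every unit vector in the range of $E_t$ is within $\epsilon_0$ of $\mathbb CP$. So, on the Borel set $D=\{t\in K:\|\Psi_t\|>1-\kappa\}$, the projection $E_t$ has rank one and $\|E_t-E\|\le\epsilon_0$. Moreover $D\subseteq U$, and $E_t=0$ for $t\in K\setminus D$. For all $t\in K$ we thus have
$$\bigl\|\Psi_t^n-\|\Psi_t\|^nE_t\bigr\|\le(1-\kappa)^n .$$

Since $\|\Psi_t\|\geq\langle\Psi_tP,P\rangle/\mathrm{Tr}(P)$, which tends to $1$ as $t\to e$, the numbers $\mu_n=\int_D\|\Psi_t\|^ndt$ are at least a positive constant times $(1-\kappa/2)^n$. Consequently
$$\Bigl\|\frac1{\mu_n}\int_K\Psi_t^nX(t)\,dt-EX(e)\Bigr\|_2\le\epsilon_0\|X(e)\|_2+\sup_{t\in U\cap K}\|X(t)-X(e)\|_2+o(1),$$
uniformly on $\mathcal S$ as $n\to\infty$. The right side can be made as small as we wish, and $EX(e)=\mathrm{Tr}(PX(e))P/\mathrm{Tr}(P)$.

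Finally, $\Psi_t^n(x)=\sum_u\pi(u)\,ux\beta_t(u^*)$ for a finitely supported probability $\pi$ with $\pi(u)=\pi(u^*)$. If $u=u'+iu''$ with $u',u''$ self-adjoint, then
$$ux\beta_t(u^*)+u^*x\beta_t(u)=2u'x\beta_t(u')+2u''x\beta_t(u'').$$
Take for the $c_i$ the elements $u'$ and $u''$, multiplied by $(\mathrm{Tr}(P)\pi(u)/\mu_n)^{1/2}$. $\square$

Averaging over $G$ now gives elements with the covariance of an invariant free noise.

**2.4. Proposition.** *Let $K\subseteq G$ be compact and let $\epsilon>0$. Let $\mathcal X,\mathcal Y\subseteq N$ be bounded sets, with $\mathcal X$ compact for $\|\cdot\|_1+\|\cdot\|_2$ and $\mathcal Y$ compact for $\|\cdot\|_2$. There are finitely many self-adjoint $\xi_i\in N$ such that*
$$\Bigl\|\,y\Bigl(\sum_i\beta_s(\xi_i)\,x\,\beta_t(\xi_i)-\mathrm{Tr}(x)1\Bigr)y'\Bigr\|_2<\epsilon$$
*for all $s,t\in K$, $x\in\mathcal X$ and $y,y'\in\mathcal Y$.*

*Proof.* Let $\delta>0$. By amenability there is $f\in C_c(G)_+$ with $\|f\|_2=1$ and
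$$\int f(s^{-1}r)f(t^{-1}r)\,dr>1-\delta\qquad(s,t\in K).$$
Put $K'=K\cdot\mathrm{supp}f$. By compactness there is a finite projection $P$ such that
$$|\mathrm{Tr}(\beta_r(P)x)-\mathrm{Tr}(x)|<\delta,\qquad\|y(1-\beta_r(P))\|_2<\delta$$
for all $r\in K'$, $x\in\mathcal X$ and $y\in\mathcal Y$.

The functions $X_{r,t,x}(r')=f(t^{-1}rr')\,\beta_{r^{-1}}(x)$, for $r\in K'$, $t\in K$ and $x\in\mathcal X$, form a compact family with a common compact support. Apply (2.3) to this family and put $\xi_i=\int f(r)\beta_r(c_i)\,dr$. Then
$$\sum_i\beta_s(\xi_i)x\beta_t(\xi_i)=\int f(s^{-1}r)\,\beta_r\Bigl(\sum_i\int c_iX_{r,t,x}(r')\beta_{r'}(c_i)\,dr'\Bigr)dr .$$
We can therefore make this sum $\delta$-close in $L^2$ to
$$\int f(s^{-1}r)f(t^{-1}r)\,\mathrm{Tr}(\beta_r(P)x)\,\beta_r(P)\,dr.$$
After multiplication by $y$ and $y'$, the latter is within $C\delta$ of $\mathrm{Tr}(x)yy'$, where $C$ depends only on $\mathcal X$ and $\mathcal Y$. $\square$

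Call a sequence $(x_n)$ *asymptotically invariant* if $\Delta_K(x_n)\to0$ for every compact set $K$. Let $\omega$ be a free ultrafilter on $\mathbb N$.

**2.5. Lemma.** *Let $(P_n)$ and $(P_n')$ be asymptotically invariant sequences of projections of trace one. There are $b_n\in N$ with $b_nb_n^*=P_n$, $b_n^*b_n=P_n'$ and $\lim_\omega\Delta_K(b_n)=0$ for every compact $K$.*

*Proof.* Form the tracial ultraproduct of the corners of $M_2(N)$ cut out by $P_n\oplus P_n'$. Let $\mathcal A$ consist of its elements $(x_n)$ with $\lim_\omega\Delta_K(x_n)=0$ for all $K$. This is a unital $*$-subalgebra, closed in $\|\cdot\|_2$, and hence a von Neumann subalgebra.

It suffices to show that the two diagonal projections are equivalent in $\mathcal A$, since a partial isometry between them lifts to a sequence as required. If they are not, a maximal partial equivalence leaves subprojections $q,q'\in\mathcal A$ of the same trace $c>0$ with $q\mathcal Aq'=0$. Represent these by projections $Q_n\le P_n$ and $Q_n'\le P_n'$.

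Apply (2.4) with the compact set $K_n$, with $\epsilon=1/n$, and with
$$\mathcal X=\{Q_n\}\cup\{\beta_t(Q_n')Q_n':t\in K_n\},\qquad \mathcal Y=\{Q_n'\}\cup\{\beta_t(Q_n):t\in K_n\}.$$
Put $V_n=\sum_i\varepsilon_iQ_n\xi_iQ_n'$, with independent random signs. Up to errors of $L^2$ norm at most $1/n$,
$$\mathbb E\,\beta_t(V_n)V_n^*\approx\mathrm{Tr}(\beta_t(Q_n')Q_n')\,\beta_t(Q_n)Q_n,\qquad \mathbb E\,V_n^*V_n\approx\mathrm{Tr}(Q_n)Q_n'.$$
All supports have trace at most one, so the same bounds hold in $L^1$. Along $\omega$ we therefore have $\mathbb E\|V_n\|_2^2\to c^2$ and, by (2), $\mathbb E\,\Delta_K(V_n)^2\to0$ for every $K$. By (C), $\mathbb E\|V_n\|_4^4$ is bounded.

Since $\|V_n\|_2\le\|V_n\|_4$, the Paley–Zygmund inequality shows that $\|V_n\|_2^2\ge c^2/2$ with probability bounded away from zero along $\omega$. Apply Markov's inequality to $\|V_n\|_4^4$ and to $\sum_j2^{-j}\min(1,\Delta_{K_j}(V_n))$. We can then choose the signs so that, along $\omega$,
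$$\|V_n\|_2^2\ge c^2/2,\qquad\|V_n\|_4\le C,\qquad\Delta_K(V_n)\to0\ \text{ for all }K.$$
Truncating the singular values at $R$ changes $V_n$ by at most $C^2/R$ in $L^2$. By (D), it does not increase $\Delta_K$. For large $R$ we get a non-zero element of $q\mathcal Aq'$, a contradiction. $\square$

We can now prove a criterion that holds in every dimension.

**2.6. Theorem.** *If $N$ contains an asymptotically invariant sequence of projections of trace one, then $(\theta,w)$ can be untwisted.*

*Proof.* Let $(P_n)_{n\ge1}$ be such a sequence. Given $K$ and $\epsilon$, any two of its terms with sufficiently large indices are joined by a partial isometry $b$ with $\Delta_K(b)<\epsilon$. Otherwise two subsequences would contradict (2.5).

After passing to a subsequence we may therefore choose $b_n$ with
$$b_nb_n^*=P_n,\qquad b_n^*b_n=P_{n+1},\qquad\Delta_{K_n}(b_n)<2^{-n}\qquad(n\geq1).$$
Choose also $b_0$ with $b_0b_0^*=P_0$ and $b_0^*b_0=P_1$. Put $B_n=b_0\cdots b_{n-1}$ and $u_t^{(n)}=B_n\beta_t(B_n^*)$. For $t\in K_n$,
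$$\|u_t^{(n+1)}-u_t^{(n)}\|_2=\|B_n\,b_n(\beta_t(b_n^*)-b_n^*)\,\beta_t(B_n^*)\|_2<2^{-n}.$$
So the contractions $u_t^{(n)}$ converge in $L^2$, locally uniformly in $t$, to a continuous family $u_t$. Now
$$u^{(n)}_tu^{(n)*}_t=B_n\beta_t(P_n)B_n^*,\qquad u_t^{(n)*}u_t^{(n)}=\beta_t(B_n)P_n\beta_t(B_n^*),$$
$$u_s^{(n)}\beta_s(u_t^{(n)})=B_n\beta_s(P_n)\beta_{st}(B_n^*).$$
As $(P_n)$ is asymptotically invariant, the limits of these identities are the hypotheses of (2.1). $\square$

To find such projections we need higher moments as well as covariances. Fix a non-zero $h\in N_+$ whose support $Q$ has finite trace. Put $a=h^{1/2}$, $a_t=\beta_t(a)$ and $h_t=\beta_t(h)$, and fix a compact set $K\ni e$.

A *moment* is a product of traces of non-empty words in the $a_t$ and in formal self-adjoint symbols $s_t$, with $t\in K$. Its *degree* is the total length of these words. We evaluate a moment at a self-adjoint $S\in QNQ$ by putting $s_t=\beta_t(S)$.

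Consider a pairing of the $s$-symbols in which each pair lies within one trace and no two pairs cross. Applying the rule
$$\mathrm{Tr}(s_r\,x\,s_t\,y)\ \longrightarrow\ \mathrm{Tr}(a_rxa_t)\,\mathrm{Tr}(a_tya_r)\tag{3}$$
to each pair, in any order, produces the same number: there is one trace for each region cut out by the pairing. The *free value* of the moment is the sum of these numbers over all such pairings.

**2.7. Lemma.** *Given $D\in\mathbb N$ and $\epsilon>0$, there is a random self-adjoint $S\in QNQ$, taking finitely many values, at which every moment of degree at most $D$ has expectation within $\epsilon$ of its free value.*

*Proof.* Put $b=2\|h\|\mathrm{Tr}(h)$. Let $\mathcal W\subseteq N$ be bounded and strong\* compact, and let $\delta>0$. We claim that there are finitely many self-adjoint $\zeta_i\in QNQ$ such that, for $x\in\mathcal W$ and $r,t\in K$,

i) $\sum_i\zeta_i^2\le b$,

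ii) $\bigl\|\sum_i\beta_r(\zeta_i)x\beta_t(\zeta_i)-\mathrm{Tr}(a_rxa_t)a_ra_t\bigr\|_1<\delta$,

iii) $\sum_i|\mathrm{Tr}(\beta_r(\zeta_i)x)|^2<\delta$.

We may assume that $1\in\mathcal W$. Apply (2.4) to $\mathcal X=\{a_rxa_t\}$ and $\mathcal Y=\{a_t\}$. The elements $\sigma_i=a\xi_ia$ then satisfy (ii) with an arbitrarily small error $\delta'$, because the supports involved have trace at most $\mathrm{Tr}(Q)$.

In particular, $\Sigma=\sum\sigma_i^2$ is within $\delta'$ in $L^1$ of $\mathrm{Tr}(h)h$, which is at most $b/2$. If $E=1_{[0,b]}(\Sigma)$, it follows that $\mathrm{Tr}((1-E)\Sigma)\le2\delta'$. The elements $\zeta_i=E\sigma_iE$ satisfy (i), and $\sum\|\sigma_i-\zeta_i\|_2^2\le4\delta'$. By the Cauchy–Schwarz inequality they also satisfy (ii) when $\delta'$ is small.

For (iii), enlarge $\mathcal W$ by its translates so that we need only treat $r=e$. Split $Q$ into projections $q_1,\dots,q_k$ of equal trace. Then
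$$\sum_i|\mathrm{Tr}(\zeta_ix)|^2\le\mathrm{Tr}(Q)\sum_{l,i}\|q_l\zeta_ixq_l\|_2^2 .$$
If (ii) is imposed accurately enough on the elements $xq_lx^*$ as well, the double sum is as close as we wish to
$$\sum_l\mathrm{Tr}(hq_l)\,\mathrm{Tr}(hxq_lx^*)\le\|h\|\,\mathrm{Tr}(Q)\,\mathrm{Tr}(h)\,\|x\|^2/k.$$
Choosing $k$ large first proves the claim.

Now fix a large $n$ and construct independent random elements $V_j=\sum_i\varepsilon_{ji}\zeta_{ji}$, for $j=1,\dots,n$, one after another. At step $j$, apply the claim with a small $\delta_j$. For $\mathcal W$ take all words of length at most $2D$, including the empty word, in the $K$-translates of $a$ and of the possible values of $V_1,\dots,V_{j-1}$. Put $S=n^{-1/2}\sum_jV_j$.

Expand a moment with $l$ symbols $s$ as $n^{-l/2}$ times a sum over the ways of assigning an index $j$ to each symbol. By (i), (C) and Hölder's inequality, the expectations of the terms are bounded by a constant depending only on $h$ and $D$. A term in which some index occurs exactly once has expectation zero. The other terms in which some index occurs at least three times contribute $O(n^{-1/2})$ in total.

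In each remaining term the indices occur in pairs. Take the expectation over the largest index $j$ first. If its two occurrences lie in one trace, (ii) shows that the result is given by (3), up to an error. If they lie in different traces, (iii) and the Cauchy–Schwarz inequality show that the result is only an error. Each error is at most $\delta_j$ times a constant determined by $h,D,V_1,\dots,V_{j-1}$, so we can make it arbitrarily small.

Continue with the next largest index, and so on. A pair that joins two traces at the outset, or that crosses a pair with larger index, lies in two different traces when its turn comes. Thus only the pairings in the definition of the free value survive. Each has weight $n^{-l/2}\,n(n-1)\cdots(n-l/2+1)$, which tends to $1$. $\square$

We next bring in the dimension. Let $H$ be a maximal compact subgroup of $G_1$. Give $G_1/H$ an invariant Riemannian metric, and put $\ell(t)=\mathrm{dist}(tH,H)$ for $t\in G_1$. This is a continuous, proper, symmetric and subadditive function. The Haar measure of $\{\ell\le r\}$ is at least a positive constant times $r^d$ for $r\le1$, and it grows at most exponentially in $r$.

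**2.8. Proposition.** *If $d\le6$, then*
$$\sup\Bigl\{\int_{\ell(t)\le1}\mathrm{Tr}(\beta_t(z)z)\,dt\ :\ z\in N_+,\ \mathrm{Tr}(z)=1\Bigr\}=\infty .$$

*Proof.* The element $x=\int_{G_1}(1-\ell(t))_+\,\beta_t(P_0)\,dt$ is positive, bounded and integrable. For $\ell(s)\le 1$, the norm $\|\beta_s(x)-x\|_2$ is at most a constant times $\ell(s)$. Take $0<c<\|x\|$, and let $h$ be the multiple of $(x-c)_+$ with $\mathrm{Tr}(h^2)=1$. Its support has finite trace. By (D) there is $\Lambda\geq1$ such that
$$\|h_t-h\|_2\le\Lambda\,\ell(t)\qquad\text{on }K=\{\ell\le1\}.$$

Free values can be computed on the Hilbert space $\bigoplus_{n\ge0}L^2(N)^{\otimes(n+1)}$, with $N$ acting on the first leg. Define
$$T_t(\zeta_0\otimes\cdots\otimes\zeta_n)=a_t\otimes a_t\zeta_0\otimes\zeta_1\otimes\cdots\otimes\zeta_n,\qquad s_t=T_t+T_t^*.$$
Then $T_r^*xT_t=\mathrm{Tr}(a_rxa_t)a_ra_t$, and $T_r^*$ vanishes on the summand $L^2(N)$. Expanding in the $T_t$ and $T_t^*$ shows that the free value of $\mathrm{Tr}(a_rWa_t)$ is $\langle Wa_t,a_r\rangle$ for every word $W$. Here $a_t$ and $a_r$ are regarded as vectors in $L^2(N)$.

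Write $s=s_e$ and $T=T_e$, and define polynomials by
$$U_0=1,\qquad U_1=s,\qquad U_{p+1}=sU_p-\mathrm{Tr}(h)\,hU_{p-1}.$$
They are formally self-adjoint, since $U_p$ is the sum over all ways of replacing disjoint adjacent pairs in $s^p$ by $-\mathrm{Tr}(h)h$.

Let $C_a$ and $C_h$ be the operators $\zeta\mapsto a\otimes\zeta$ and $\zeta\mapsto h\otimes\zeta$. We have the relations
$$Ta=C_ah,\qquad TC_a=C_aC_h,\qquad T^*a=aC_h^*,\qquad T^*C_a=\mathrm{Tr}(h)a .$$
Induction on $p$ gives the operator identity
$$U_pa=aC_h^{*p}+\sum_{j<p}C_aC_h^{\,p-1-j}\,h\,C_h^{*j},$$
and hence
$$aU_pa=\sum_{j=0}^pC_h^{\,p-j}\,h\,C_h^{*j}.\tag{4}$$
A similar induction shows that $U_q$ sends the vector $a$ to $a\otimes h^{\otimes q}$. So $aU_q$ sends it to $h^{\otimes(q+1)}$.

Fix $k\geq2$, and put $U=\sum_{p\le k}U_p$ and $z=(aUa)^2$. The vectors $h^{\otimes(q+1)}$ are orthonormal, so the free value of $\mathrm{Tr}(z)^2$ is $(k+1)^2$.

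By (4), the operator $aUhU$ sends the vector $a$ to
$$\Omega=\sum_{p,q\le k}\ \sum_{j\le\min(p,q)}h^{\otimes(p-j)}\otimes h^2\otimes h^{\otimes(q-j)}=\sum_{i,j\le k}\bigl(k+1-\max(i,j)\bigr)\,h^{\otimes i}\otimes h^2\otimes h^{\otimes j}.$$
The free value of $\mathrm{Tr}(\beta_t(z)z)$ is $\langle\Omega,\Omega_t\rangle$, where $\Omega_t$ is obtained from $\Omega$ by replacing $h$ with $h_t$.

Every term of this inner product is non-negative, because the trace of a product of two positive operators is non-negative. Keep only the tensors with $i+j=n\le k/2$, and only the $n(n+1)$ pairs in which $h^2$ and $h_t^2$ occupy different positions. This gives
$$\langle\Omega,\Omega_t\rangle\ge\frac{k^2}4\,\mathrm{Tr}(h_t^2h)\,\mathrm{Tr}(h_th^2)\sum_{1\le n\le k/2}n(n+1)\,\mathrm{Tr}(h_th)^{n-1}.$$

Choose $0<r_0\le1/\Lambda$ so that $\mathrm{Tr}(h_t^2h)$ and $\mathrm{Tr}(h_th^2)$ are at least $\mathrm{Tr}(h^3)/2$ whenever $\ell(t)\le r_0$. Since
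$$\mathrm{Tr}(h_th)=1-\tfrac12\|h_t-h\|_2^2\geq1-\tfrac12\Lambda^2\ell(t)^2,$$
we have $\mathrm{Tr}(h_th)^{n-1}\ge1/2$ on $\{\ell\le r_0n^{-1/2}\}$. Therefore
$$\int_K\langle\Omega,\Omega_t\rangle\,dt\ \ge\ c'\,(k+1)^2\sum_{1\le n\le k/2}n^{2-d/2},\tag{5}$$
with $c'>0$ independent of $k$.

Suppose that the supremum in the statement is a finite number $C$. At every self-adjoint $S\in QNQ$ the polynomial $z$ takes a positive value, so
$$\int_K\mathrm{Tr}(\beta_t(z)z)\,dt\le C\,\mathrm{Tr}(z)^2.$$
Taking expectations and using (2.7), we obtain the same inequality for the free values. By (5), the partial sums of $\sum n^{2-d/2}$ are then bounded, which is false for $d\le6$. $\square$

**2.9. Theorem.** *Let $G$ be an amenable, second-countable, locally compact group of non-compact dimension at most six. Every outer twisted action of $G$ on a full II$_1$ factor with separable predual can be untwisted.*

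*Proof.* We first find vectors with arbitrarily small support and a common modulus of continuity. Choose $A$ so large that $e^{-A\ell}$ is integrable on $G_1$, and normalize it to a probability density $g$. For $z\in N_+$ of trace one, put $x=\int_{G_1} g(t)\beta_t(z)\,dt$.

For $s\in G_1$ we have $\beta_s(x)\ge e^{-A\ell(s)}x$, and hence
$$\|\beta_s(x)-x\|_2^2\le2A\,\ell(s)\,\|x\|_2^2 .$$
Also,
$$\|x\|_2^2=\iint g(t)g(tr)\,\mathrm{Tr}(\beta_r(z)z)\,dr\,dt\ \ge\ e^{-A}\|g\|_2^2\int_{\ell(r)\le1}\mathrm{Tr}(\beta_r(z)z)\,dr .$$
By (2.8), we can make $\|x\|_2$ arbitrarily large while $\mathrm{Tr}(x)=1$.

Let $c=\|x\|_2^2/4$ and $x'=(x-c)_+$. The support of $x'$ has trace at most $1/c$, and $\|x'\|_2^2\ge\|x\|_2^2-2c=\|x\|_2^2/2$. Put $\rho=x'^2/\|x'\|_2^2$. Using (D), we have obtained positive elements $\rho$ of trace one, with support of arbitrarily small trace, such that
$$\|\beta_s(\rho)-\rho\|_1\le4\sqrt{A\,\ell(s)}\qquad(s\in G_1).\tag{6}$$

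Now let $K$ be a compact neighborhood of $e$ and let $0<\delta<1$. By amenability there is a probability density $f\in C_c(G)$ with $\|\lambda_sf-f\|_1\le\delta$ for $s\in K^2$. Choose $r>0$ with $4\sqrt{Ar}\le\delta$, and partition the support of $f$ into Borel sets $J_i\subseteq t_i\{\ell\le r\}$, for $i=1,\dots,n$. The number $n$ does not depend on $\rho$, so we may choose $\rho$ as in (6) with support of trace at most $\delta/n$. Put
$$\rho'=\sum_i\Bigl(\int_{J_i}f\Bigr)\beta_{t_i}(\rho).$$
This element has trace one, and its support has trace at most $\delta$. By (6) it is within $\delta$ of $\int f(t)\beta_t(\rho)\,dt$ in $L^1$. Hence $\|\beta_s(\rho')-\rho'\|_1\le3\delta$ for $s\in K^2$.

The projections $E_c=1_{(c,\infty)}(\rho')$ satisfy $\int_0^\infty\mathrm{Tr}(E_c)\,dc=1$. Integrate the second inequality of (B) over $s\in K^2$ and use (2). We find that one of them, say $E\neq0$, satisfies
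$$\Delta_K(E)^2\le C_K'\,\delta^{1/2}\,\mathrm{Tr}(E),\qquad\mathrm{Tr}(E)\le\delta,$$
where $C_K'$ depends only on $K$.

In $N\bar\otimes B(\ell^2)\cong N$, take the direct sum of $\lfloor1/\mathrm{Tr}(E)\rfloor$ copies of $E$. Complete it to a projection $P$ of trace one by adding an orthogonal projection of trace less than $\delta$. Then
$$\Delta_K(P)\le(C_K'\delta^{1/2})^{1/2}+2\delta^{1/2}.$$
Since $K$ and $\delta$ are arbitrary, $N$ contains an asymptotically invariant sequence of projections of trace one, and (2.6) applies. $\square$

Since $M$ is full, $\mathrm{Out}(M)$ is a Polish group. A continuous homomorphism $G\to\mathrm{Out}(M)$ has an obstruction in the measurable cohomology group $H^3(G,\mathbb T)$, which vanishes exactly when the homomorphism is induced by a twisted action [18]. Theorem (2.9) shows that there is no further obstruction to lifting it.

**2.10. Corollary.** *Let $G$ and $M$ be as in (2.9). An injective continuous homomorphism $G\to\mathrm{Out}(M)$ lifts to a continuous action of $G$ on $M$ if and only if its class in $H^3(G,\mathbb T)$ vanishes.*

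## References

[1] P. Biane, "Free hypercontractivity", *Comm. Math. Phys.* **184** (1997), 457–474.

[2] A. Connes, "Almost periodic states and factors of type III$_1$", *J. Funct. Anal.* **16** (1974), 415–445.

[3] A. Connes, "Classification of injective factors", *Ann. of Math.* **104** (1976), 73–115.

[4] R. Exel and M. Laca, "Continuous Fell bundles associated to measurable twisted actions", *Proc. Amer. Math. Soc.* **125** (1997), 795–799.

[5] K. Iwasawa, "On some types of topological groups", *Ann. of Math.* **50** (1949), 507–558.

[6] V. F. R. Jones, "Central sequences in crossed products of full factors", *Duke Math. J.* **49** (1982), 29–33.

[7] A. Marrakchi and S. Vaes, "Spectral gap and strict outerness for actions of locally compact groups on full factors", *Int. Math. Res. Not.* (2023).

[8] T. Masuda and R. Tomatsu, "Rohlin flows on von Neumann algebras", Memoirs Amer. Math. Soc. vol. 244, 2016.

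[9] D. Montgomery and L. Zippin, "Topological Transformation Groups", Interscience, 1955.

[10] T. Nishihara, "Compact group Rohlin actions and $G$-kernels on von Neumann algebras", arXiv:2601.22941.

[11] T. Nishihara, "Group actions on von Neumann algebras with compact open subgroups", arXiv:2608.27827.

[12] A. Ocneanu, "Actions of Discrete Amenable Groups on von Neumann Algebras", Lecture Notes in Math. vol. 1138, Springer, 1985.

[13] J. A. Packer and I. Raeburn, "Twisted crossed products of C\*-algebras", *Math. Proc. Cambridge Philos. Soc.* **106** (1989), 293–311.

[14] G. Pisier and Q. Xu, "Non-commutative martingale inequalities", *Comm. Math. Phys.* **189** (1997), 667–698.

[15] S. Popa, "On the vanishing cohomology problem for cocycle actions of groups on II$_1$ factors", *Ann. Sci. Éc. Norm. Supér.* **54** (2021), 407–443.

[16] D. Shlyakhtenko, "$A$-valued semicircular systems", *J. Funct. Anal.* **166** (1999), 1–47.

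[17] R. Speicher, "A non-commutative central limit theorem", *Math. Z.* **209** (1992), 55–66.

[18] C. E. Sutherland, "Cohomology and extensions of von Neumann algebras II", *Publ. Res. Inst. Math. Sci.* **16** (1980), 135–174.

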